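\documentclass[a4paper,leqno,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\bb}{\mathfrak B}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}

\title{On the ideal generated by the Lehrer--Zhang element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be an orthogonal space of dimension $m$, let $n>m$, and let $J$ be the annihilator of $V^{\otimes n}$ in the Brauer algebra $\bb_n(m)$. Lehrer and Zhang found an element $E$ which generates $J$ in large characteristic. Hu and Xiao asserted that it does so in every odd characteristic, but this is not the case. We prove that over every commutative ring $J^2\subseteq\gen E\subseteq J$, and that the scalars which kill $J/\gen E$ are exactly the multiples of $\lcm(1,2,\dots,[(m+1)/2])$, or of half this number when $m\geq4$ is even. We also find, for every $m$, $n$ and characteristic $p$, the least number of diagrammatic minors which generate $J$. For odd $p$ it has order of magnitude $m^{\log_p2}$.
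\end{abstract}

\section{Introduction}

Let $R$ be a commutative ring and let $n>m\geq1$. A Brauer $n$-diagram is a pairing of the top vertices $1,\dots,n$ and the bottom vertices $1^-,\dots,n^-$ into $n$ edges. The Brauer algebra $\bb_n(m)$ over $R$ has these diagrams as a basis. To form $D_1D_2$, one places $D_1$ above $D_2$ and replaces each closed loop by the scalar $m$.

Let $V$ be a free $R$-module of rank $m$ with a symmetric bilinear form. We assume that $V$ has an orthogonal basis $v_1,\dots,v_m$ with each $(v_i,v_i)$ invertible. This covers every orthogonal space over a field of characteristic other than two, and every non-degenerate, non-alternating form over a field of characteristic two. Brauer \cite{Br} defined an action $\varphi$ of $\bb_n(m)$ on $V^{\otimes n}$. Describing the ideal
$$J:=\Ker\varphi$$
amounts to the second fundamental theorem of invariant theory for $O(V)$. Spanning sets and bases of $J$ were given by Gavarini \cite{Ga}, Doty and Hu \cite{DH}, and Bowman, Enyang and Goodman \cite{BEG}. Our concern is with its generators as a two-sided ideal. We write $\gen{\ }$ for a two-sided ideal with given generators, and fix the notation
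$$N:=m+1,\qquad a:=[N/2],\qquad b:=N-a.$$

\begin{definition} {\rm(\cite{Ga}, \cite[Section 4]{LZ})}
Let $S=(i_1,\dots,i_N)$ and $S'=(j_1,\dots,j_N)$ consist of $2N$ distinct vertices, and let $\beta$ be a pairing of the other vertices. For $w\in\Sym_N$ let $D_w$ be the diagram formed by $\beta$ and the edges $\{i_k,j_{w(k)}\}$. The element
$$[S|S';\beta]:=\sum_{w\in\Sym_N}\sign(w)D_w$$
is called a diagrammatic minor, or simply a minor. For $0\leq i\leq N$ let $E_i$ be the minor with
$$S=(1,\dots,i,(i+1)^-,\dots,N^-),\qquad S'=(1^-,\dots,i^-,i+1,\dots,N)$$
and $\beta=\{\{k,k^-\}\mid k>N\}$. We put $E:=E_a$.
\end{definition}

\begin{theorem} {\rm(\cite[Theorems 4.3 and 9.4]{LZ})}
If $R$ is a field with $\ch R=0$ or $\ch R>2(m+1)$, then $J=\gen E$.
\end{theorem}

Lehrer and Zhang conjectured that $\ch R\neq2$ is enough. Hu and Xiao proved that $E_0,\dots,E_a$ together generate $J$ in that generality \cite[Theorem 3.8]{HX}. The conjecture itself is stated as the main theorem of \cite{HX}, and is quoted in \cite[Section 7]{LZ2}. It is, however, false.\footnote{We use the numbering of the arXiv version of \cite{HX}. The proof there depends on \cite[Lemma 4.9(2)]{HX}. For $\lambda=(2,1)$ this says that $(1-(12))(1+(13))(1-(12))=2(1-(12))(1+(13))$, and the coefficients of $(13)$ on the two sides differ. A counterexample to the conjecture itself is $m=5$ in characteristic $3$.}

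Two questions then arise. How much of $J$ does $E$ generate? How many minors are needed to generate all of $J$? Our first result concerns the first question, and makes no assumption on $R$. Put
$$\kappa_m:=\begin{cases}\frac12\lcm(1,2,\dots,a),&\text{if $m\geq4$ is even,}\\ \lcm(1,2,\dots,a),&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{main}
Let $R$ be any commutative ring and let $n>m$.
\begin{enumerate}
\item[(1)] We have $J^2\subseteq\gen E\subseteq J$. More precisely, the antisymmetrizer $Y_a=\sum_{w\in\Sym_a}\sign(w)w$ kills $J/\gen E$ from both sides, and $J\subseteq\gen{Y_a}$.
\item[(2)] An element $r\in R$ satisfies $rJ\subseteq\gen E$ if and only if $r\in\kappa_mR$.
\end{enumerate}
\end{theorem}

Thus the single relation $E=0$ always defines a square-zero extension of the image of $\varphi$, and the two algebras have the same simple modules. Over $\Z$ the group $J/\gen E$ is finite of exponent exactly $\kappa_m$, whatever $n$ is. The case $r=1$ of (2) gives the true range of the conjecture. In characteristic $p>0$, we have $J=\gen E$ if and only if either $2p>m+1$, or $p=2$ and $m\in\{4,6\}$.

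The answer to the second question is in terms of digits.

\begin{definition}
Let $p$ be a prime. A positive integer $y$ is $p$-critical if one of the following holds:
\begin{enumerate}
\item[(1)] $y=1$;
\item[(2)] $p$ is odd, and the base $p$ expansion of $y$ begins with $2$ and uses only the digits $1$ and $2$;
\item[(3)] $p=2$, and the binary expansion of $y$ begins with $10$ and does not contain $00$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{count}
Let $R$ be a field of characteristic $p>0$ and let $n>m$. The least number of minors which generate the two-sided ideal $J$ is
$$\nu_p(m):=\#\{\,y\leq m+2\mid y\equiv m\ (\mathrm{mod}\ 2),\ \text{$y$ is $p$-critical}\,\}.$$
It is attained by an explicit subset of $\{E_0,\dots,E_a\}$.
\end{theorem}

For odd $p$ we get $\nu_p(m)=2^l$ whenever $3p^l\leq m+2\leq2p^{l+1}$. In every positive characteristic $\nu_p(m)$ tends to infinity with $m$. The conjectured value was $1$, and the upper bound from \cite[Theorem 3.8]{HX} is $a+1$.

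There are two byproducts. Corollary \ref{size} gives exponential bounds for $\dim J/\gen E$. Theorem \ref{basis} gives a characteristic-free basis of $J$ made of minors, as asked for in the introduction of \cite{HX}. That basis is the multilinear form of Conca's Gr\"obner basis for symmetric determinantal ideals \cite{Co}.

Modulo the diagrams with horizontal edges, $E_i$ is a product of two determinants, of sizes $i$ and $N-i$. The exchange of rows between two determinants, in characteristic zero or large characteristic, goes back to De Concini, Eisenbud and Procesi \cite{DEP} and to Bruns and Vetter \cite[Chapter 10]{BV}. On the symmetric group side, Doty and Nyman \cite{DN} and Donkin \cite{Do} showed that annihilators of permutation modules can grow in positive characteristic. For the upper bound in Theorem \ref{main}(2) we use the diagonal form of inclusion matrices due to Wilson \cite{Wi} and Bier \cite{Bi}.

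Section 2 contains rules for computing with minors. In Section 3 we construct the basis of $J$, which lets us work over $\Z$. Theorems \ref{main} and \ref{count} are proved in Sections 4 and 5.

\section{The Brauer algebra}

In this section $R=\Z$. An edge is horizontal if its ends are in the same row, and vertical otherwise. The diagrams without horizontal edges form the group $\Sym_n$. Sending all other diagrams to zero gives a homomorphism $\pi:\bb_n(m)\to\Z\Sym_n$. Turning diagrams upside down is an anti-involution, which fixes each $E_i$.

For distinct top vertices $x,y$, let $e_{xy}$ be the diagram with edges $\{x,y\}$, $\{x^-,y^-\}$ and $\{k,k^-\}$ for $k\neq x,y$. For a set $T$ of top vertices put
$$X_T:=\sum_{w\in\Sym_T}w,\qquad Y_T:=\sum_{w\in\Sym_T}\sign(w)w.$$
We say that $\eta$ is \emph{alternating in $T$} if $w\eta=\sign(w)\eta$ for all $w\in\Sym_T$. We often use the following consequence of coset decomposition: if $\eta$ is alternating in $T'\subseteq T$, then $Y_T\eta/|T'|!$ lies in $\Z\Sym_T\,\eta$.

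\begin{lemma}\label{rules}
Let $\mu=[S|S';\beta]$ and let $x,y$ be distinct top vertices.
\begin{enumerate}
\item[(1)] If $x,y\in S\cup S'$, then $e_{xy}\mu=0$.
\item[(2)] If $x\in S\cup S'$ and $\{y,z\}\in\beta$, then $e_{xy}\mu$ is the minor obtained by replacing $x$ by $z$ in $S$ or $S'$, and $\{y,z\}$ by $\{x,y\}$ in $\beta$.
\item[(3)] If $\{x,x'\}$ and $\{y,y'\}$ are different edges of $\beta$, then $e_{xy}\mu$ is the minor obtained by replacing them by $\{x,y\}$ and $\{x',y'\}$.
\end{enumerate}
The same holds for bottom vertices and right multiplication.
\end{lemma}

\begin{proof}
Parts (2) and (3) hold term by term. Part (1) is essentially \cite[Corollary 5.13]{LZ}. If $x,y$ both lie in $S$ or both lie in $S'$, the terms cancel in pairs. Let $x\in S$ and $y\in S'$. Each bijection from $S\setminus\{x\}$ to $S'\setminus\{y\}$ arises once together with a loop, which has value $m$. It also arises $m$ times without a loop and with the opposite sign.
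\end{proof}

Given $\mu=[S|S';\beta]$, let $u$ and $v$ be the numbers of top vertices in $S$ and in $S'$. Let $c$ and $c'$ be the numbers of horizontal edges of $\beta$ in the top row and in the bottom row. We call $(u,c,c')$ the \emph{type} of $\mu$. Counting the vertices in each row gives
\begin{equation}\label{uv}
u+v=N+c'-c.
\end{equation}
Lemma \ref{rules}(2), read backwards, gives two ways to remove a horizontal edge.
\begin{enumerate}
\item[(T)] Let $\{x,y\}\in\beta$ lie in the top row, and let $z$ be a bottom vertex of $S$ (respectively, $S'$). Let $\mu_0$ be $\mu$ with $x$ and $z$ interchanged. Then $\mu=e_{xy}\mu_0$, and $\mu_0$ has type $(u+1,c-1,c')$ (respectively, $(u,c-1,c')$).
\item[(B)] Let $\{x^-,y^-\}\in\beta$ lie in the bottom row, and let $z$ be a top vertex of $S$ (respectively, $S'$). Let $\mu_0$ be $\mu$ with $x^-$ and $z$ interchanged. Then $\mu=\mu_0e_{xy}$, and $\mu_0$ has type $(u-1,c,c'-1)$ (respectively, $(u,c,c'-1)$).
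\end{enumerate}

\begin{lemma}\label{interval}
Let $0\leq i\leq N$. A minor $\mu$ of type $(u,c,c')$ with $u-c'\leq i\leq u+c$ lies in $\gen{E_i}$. In particular, every minor lies in some $\gen{E_i}$, and $\gen{E_i}=\gen{E_{N-i}}$.
\end{lemma}

\begin{proof}
We use induction on $c+c'$. If $c=c'=0$, then $\mu=\pm wE_uw'$ for some $w,w'\in\Sym_n$. Let $c+c'>0$. If $i>u$, apply (T) to a vertex of $S$. If $i<u$, apply (B) to a vertex of $S$. If $i=u$, apply (T) or (B) to a vertex of $S'$. One of these is available, since by (\ref{uv}) either $c>0$ and $v<N$, or $c'>0$ and $v>0$. In each case $\mu_0$ satisfies the hypothesis.

The last equality follows because $[S|S';\beta]=[S'|S;\beta]$.
\end{proof}

Let $P,T$ be disjoint sets of top vertices with $|P|+|T|=N$. We write $E_{P,T}$ for the conjugate of $E_{|P|}$ in which $P$ and $T$ take the places of $\{1,\dots,|P|\}$ and $\{|P|+1,\dots,N\}$. Then $\pi(E_{P,T})=Y_PY_T$.

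We shall need the expansion of $E_{P,T}$ by the number $k$ of horizontal edges in a row. Fix a $k$-subset $P_k\subseteq P$. Let $Z_k$ be the signed sum of a set of left coset representatives of $\Sym_{P_k}\times\Sym_{P\setminus P_k}$ in $\Sym_P$. For a $k$-subset $T'\subseteq T$, let $e_{T'}$ be the product of the $e_{xy}$ along some bijection between $P_k$ and $T'$. Then
\begin{equation}\label{expand}
E_{P,T}=\sum_{k}(-1)^k\sum_{T'\subseteq T,\ |T'|=k}Z_k\,Y_T\,e_{T'}\,Y_P .
\end{equation}
Indeed, prescribe the $k$ top vertices in $P$ and the $k$ bottom vertices in $T^-$ which lie on horizontal edges. The corresponding diagrams of $E_{P,T}$ are permuted simply transitively by $\Sym_T$ acting on top and $\Sym_P$ acting at the bottom. Formula (\ref{expand}) is a regrouping of \cite[Definition 4.2]{LZ}.

\begin{lemma}\label{proj}
Let $\eta\in\bb_n(m)$ be alternating in $P$ and in $T$. Let $\eta^\circ$ be the part of $\eta$ formed by the diagrams with no edge inside $P\cup T$. Then
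$$\frac{E_{P,T}\,\eta}{|P|!\,|T|!}=\frac{E_{P,T}\,\eta^\circ}{|P|!\,|T|!}\in\gen{E_{|P|}}.$$
If also $e_{xy}\eta=0$ for all distinct $x,y\in P\cup T$, then this element equals $\eta$.
\end{lemma}

\begin{proof}
A diagram with a top edge $\{x,y\}$ has the form $e_{xy}D$. So $E_{P,T}\eta=E_{P,T}\eta^\circ$ by Lemma \ref{rules}(1). The group $\Sym_P\times\Sym_T$ acts freely on the diagrams with no edge inside $P\cup T$. Hence $\eta^\circ=Y_PY_T\eta_1$ for some $\eta_1$ with integer coefficients, and $E_{P,T}\eta^\circ=|P|!\,|T|!\,E_{P,T}\eta_1$.

Under the extra hypothesis, every diagram of $E_{P,T}$ with a horizontal edge kills $\eta$. Then $E_{P,T}\eta=Y_PY_T\eta=|P|!\,|T|!\,\eta$.
\end{proof}

Let $A,A'$ be $j$-subsets of $\{1,\dots,N\}$, with complements $\bar A,\bar A'$. Let $\mu_{A,A'}$ be the minor with $S=A\cup(\bar A')^-$, $S'=(A')^-\cup\bar A$ and the same $\beta$ as $E_j$. We choose its sign so that each permutation in it has its own sign as coefficient. Then $\mu_{A,A'}=\mu_{\bar A,\bar A'}\in\gen{E_j}$, and $E_j$ is one of these elements. They satisfy the following Pl\"ucker relations.

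\begin{lemma}\label{plucker}
If $A',C\subseteq\{1,\dots,N\}$ and $|A'|\leq|C|$, then
$$\sum_{A\subseteq C,\ |A|=|A'|}\mu_{A,A'}=\sum_{C'\supseteq A',\ |C'|=|C|}\mu_{C,C'}.$$
\end{lemma}

\begin{proof}
Both sides are alternating in $C$ and in $\bar C$, and are killed on the left by the $e_{xy}$ with $x,y\leq N$. By Lemma \ref{proj}, each is determined by its part $\eta^\circ$. For both sides, this part is the signed sum of the elements of $\Sym_N$ which join $(A')^-$ to a subset of $C$.
\end{proof}

\section{The annihilator of $n$-tensor space}

In this section $R$ is arbitrary. Number the vertices from $1$ to $2n$. Two edges $\{i<j\}$ and $\{k<l\}$ with $i<k$ are \emph{nested} if $l<j$. Call a diagram $D$ \emph{wide} if it has $N$ edges of which no two are nested. For each wide $D$, choose such edges $\{i_k<j_k\}$ with $i_1<\dots<i_N$. Then also $j_1<\dots<j_N$. Put
$$\mu_D:=[(i_1,\dots,i_N)|(j_1,\dots,j_N);\beta],$$
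where $\beta$ is the rest of $D$.

\begin{theorem}\label{basis}
Every minor lies in $J$, and the minors $\mu_D$ with $D$ wide form an $R$-basis of $J$. In particular $J=R\otimes J_\Z$, where $J_\Z$ is the $\Z$-span of the minors, and $J=\gen{E_0,\dots,E_a}$.
\end{theorem}

\begin{proof}
The form on $V$ identifies $\varphi(D)$ with the multilinear function $\prod_{\{i,j\}\in D}(x_i,x_j)$ of $2n$ vectors. A minor gives a multiple of an $N\times N$ determinant of inner products. This vanishes because $V$ has rank $N-1$.

Put $\omega(D):=\sum_{\{i,j\}\in D}ij$. By the rearrangement inequality, $\mu_D$ is $D$ plus a combination of diagrams with smaller $\omega$. So the $\mu_D$ and the diagrams which are not wide together form a basis of $\bb_n(m)$. It remains to show that no non-zero combination of the latter lies in $J$.

In such a combination choose $D$ with $\omega(D)$ maximal. By Dilworth's theorem, the edges of $D$ can be coloured with $m$ colours so that any two of the same colour are nested. Put the vector $v_k$ at the vertices of colour $k$. Then $D$ evaluates to a unit, and a diagram $D'$ evaluates to zero unless it pairs each colour class with itself.

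For $i<j<k<l$ we have $il+jk<ik+jl<ij+kl$. Hence the nested pairing of a colour class is the only one which minimizes $\omega$. So any $D'\neq D$ with a non-zero value has $\omega(D')>\omega(D)$, and does not occur in the combination. The combination therefore has a non-zero value. The last assertion follows from Lemma \ref{interval}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The proof has three parts. We first prove (1), then the inclusion $\kappa_mJ\subseteq\gen E$, and finally the optimality of $\kappa_m$. By Theorem \ref{basis}, we may take $R=\Z$ in the first two parts.

For (1), the induction needs a stronger statement, with a smaller antisymmetrizer and a denominator.

\begin{lemma}\label{key}
Let $\mu=[S|S';\beta]$ have type $(u,c,c')$ with $u+c\geq b$. Let $T$ be a set of $a-c$ top vertices, none of which lies on a horizontal edge of $\beta$. Put $q:=|T\cap S'|$. Then $Y_T\mu/q!\in\gen E$.
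\end{lemma}

\begin{proof}
Put $d:=u-c'-b$ and $t:=|T\cap S|$. If $d\leq0$, then $\mu\in\gen{E_b}=\gen E$ by Lemma \ref{interval}, and $Y_T\mu/q!\in\Z\Sym_T\,\mu$. For $d>0$ we use induction on $(d,\,c+c',\,t)$ in lexicographic order.
\medskip

{\it Case 1: $c'>0$.} Apply (B) to a top vertex of $S$. This gives $\mu=\mu_0e_{xy}$, where $\mu_0$ has the same $d$, $c$ and $S'$, and a smaller $c'$. The assertion for $\mu_0$ and $T$ implies the assertion for $\mu$ and $T$.
\medskip

{\it Case 2: $c'=0$ and $c>0$.} By (\ref{uv}), $S'$ has a bottom vertex $z$. Apply (T) to it and write $\mu=e_{xy}\mu_0$. In $\mu_0$ the vertex $x$ lies in $S'$, and $\{y,z\}$ is a vertical edge. By induction, $Y_{T\cup\{x\}}\mu_0/(q+1)!\in\gen E$.

We have $Y_{T\cup\{x\}}=Y_T\bigl(1-\sum_{r\in T}(r\,x)\bigr)$, and $(r\,x)\mu_0=-\mu_0$ for $r\in T\cap S'$. Multiply on the left by $e_{xy}$, which commutes with $Y_T$. We obtain
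$$\frac{Y_T\mu}{q!}-\sum_{r\in T\setminus S'}\frac{Y_T\mu_r}{(q+1)!}\in\gen E,\qquad\text{where }\mu_r:=e_{xy}(r\,x)\mu_0 .$$
By Lemma \ref{rules}, $\mu_r$ is a minor. Its type is $(u-1,c,0)$ if $r\in S$, and $(u,c,1)$ if $r$ lies on a vertical edge. Its second tuple meets $T$ in $q+1$ vertices, and its pairing has the same top horizontal edges as $\beta$. In both cases $d$ has dropped by one, so each term of the sum lies in $\gen E$.
\medskip

{\it Case 3: $c=c'=0$ and $t\leq d$.} Since $u=b+d$, there is a set $P$ of $b$ top vertices of $S$ disjoint from $T$. Apply Lemma \ref{proj} to $\eta=Y_T\mu/q!$. Using $E_{P,T}Y_T=a!\,E_{P,T}$, $Y_P\mu=b!\,\mu$ and (\ref{expand}), we find that $\gen E$ contains
$$\frac{E_{P,T}\,\mu}{b!\,q!}=\frac{Y_T\mu}{q!}+\sum_{k\geq1}(-1)^k\sum_{|T'|=k}Z_k\,\frac{Y_T\,e_{T'}\mu}{q!}.$$
If $T'$ meets $S\cup S'$, then $e_{T'}\mu=0$. Otherwise $e_{T'}\mu$ is a minor of type $(u-k,k,0)$ with the same $S'$. Its value of $d$ is smaller, and the induction hypothesis applies to it with the set $T\setminus T'$. As $Y_T$ is a left multiple of $Y_{T\setminus T'}$, every term with $k\geq1$ lies in $\gen E$.
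\medskip

{\it Case 4: $c=c'=0$ and $t>d$.} Choose a $d$-subset $F\subseteq T\cap S$. Let $C$ consist of $F$ and the $a-d$ top vertices of $S'$. Let $P$ consist of the $b$ top vertices of $S$ outside $F$. The element
$$\eta:=\frac{Y_C\mu}{d!\,(a-d)!}$$
is alternating in $P$ and in $C$, and is killed by the $e_{xy}$ with $x,y\in P\cup C$. So $\eta\in\gen E$ by Lemma \ref{proj}. Since $|T\cap C|=d+q$, we also have $Y_T\eta/(d+q)!\in\gen E$.

Write $\eta=\sum_{F'}\mu_{F'}$. Here $F'$ runs over the $d$-subsets of $C$, and $\mu_{F'}=\sign(w)w\mu$ for any $w\in\Sym_C$ which puts $F'$ in the place of $F$. The element $Y_T\mu_{F'}$ depends only on $L:=F'\setminus T$. A given $L$ of size $l$ arises from $\binom{d+q}{d-l}$ sets $F'$; choose one of them, $F'(L)$. Then $\gen E$ contains
$$\frac{d!\,Y_T\eta}{(d+q)!}=\frac{Y_T\mu}{q!}+\sum_{l=1}^{d}\ \sum_{L\subseteq C\setminus T,\ |L|=l}\frac{d!}{(d-l)!}\cdot\frac{Y_T\,\mu_{F'(L)}}{(q+l)!}.$$
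The minor $\mu_{F'(L)}$ has the same type as $\mu$, and its two tuples meet $T$ in $t-l$ and $q+l$ vertices. So each term of the sum lies in $\gen E$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\mu$ be a minor and let $T$ be any set of $a$ top vertices. We claim that $Y_T\mu\in\gen E$. By (\ref{uv}) we have $(u+c)+(v+c)\geq N$. After interchanging $S$ and $S'$ if necessary, we may assume that $u+c\geq b$. If $u-c'\leq b$, then $\mu\in\gen E$. Otherwise (\ref{uv}) gives $c<a$. If $T$ contains both ends of an edge of $\beta$, then $Y_T\mu=0$. If not, $T$ contains $a-c$ vertices which lie on no horizontal edge of $\beta$, and Lemma \ref{key} proves the claim.

Thus $Y_aJ\subseteq\gen E$, and the anti-involution gives $JY_a\subseteq\gen E$.

Let $i\leq a$. The element $E_i$ is alternating in $\{i+1,\dots,N\}$, and none of its diagrams has an edge inside this set. So $E_i\in Y_{\{i+1,\dots,N\}}\bb_n(m)\subseteq\gen{Y_a}$. Hence $J\subseteq\gen{Y_a}$, and $J^2\subseteq\gen{Y_a}J\subseteq\gen E$.
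\end{proof}

We turn to the second part. Let $M^t$ be the free abelian group on the $t$-subsets of $\{1,\dots,N\}$. For a subset $T$, let $T^{(t)}\in M^t$ be the sum of the $t$-subsets containing $T$. The bases in the next lemma are those of Bier \cite{Bi}. We include a proof because we also need $t>N/2$.

\begin{lemma}\label{bier}
There is a family $\mathcal F$ of subsets of $\{1,\dots,N\}$, each of size at most $N/2$, with the following property. For every $t$, the elements $T^{(t)}$ with $T\in\mathcal F$ and $|T|\leq\min(t,N-t)$ form a basis of $M^t$.
\end{lemma}

\begin{proof}
For $N=0$ take $\{\emptyset\}$. Let the subscript $0$ refer to $N-1$, and put
$$\mathcal F:=\mathcal F_0\cup\{T\cup\{N\}\mid T\in\mathcal F_0,\ |T|+1\leq N/2\}.$$
We have $M^t=M_0^t\oplus M_0^{t-1}$, and for $T\in\mathcal F_0$,
$$T^{(t)}=\bigl(T_0^{(t)},T_0^{(t-1)}\bigr),\qquad(T\cup\{N\})^{(t)}=\bigl(0,T_0^{(t-1)}\bigr).$$
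For $t\leq N/2$ these formulas are triangular with respect to the bases of the two summands. For $t>N/2$, the differences $T^{(t)}-(T\cup\{N\})^{(t)}$ with $|T|<N-t$ form a basis of $M_0^t$. Modulo $M_0^t$, the $T^{(t)}$ with $T\in\mathcal F_0$ and $|T|\leq N-t$ form a basis of $M_0^{t-1}$.
\end{proof}

\begin{lemma}\label{upper}
We have $\kappa_mJ\subseteq\gen E$.
\end{lemma}

\begin{proof}
Let $j\leq a$. Consider the map $M^j\to M^a\oplus M^b$ given by $A\mapsto(A^{(a)},A^{(b)})$. For $T\in\mathcal F$ of size $k\leq j$, it sends $T^{(j)}$ to
$$\Bigl(\tbinom{a-k}{j-k}T^{(a)},\ \tbinom{b-k}{j-k}T^{(b)}\Bigr).$$
By Lemma \ref{bier}, the cokernel of its transpose is a direct sum of cyclic groups of orders $\gcd\bigl(\binom{a-k}{j-k},\binom{b-k}{j-k}\bigr)$.

These orders divide $\kappa_m$. Indeed, by Kummer's theorem the exponent of $p$ in $\binom xy$ is the number of carries in the base $p$ addition of $y$ and $x-y$. So $\binom xy$ divides $\lcm(1,\dots,x)$. Suppose now that $m\geq4$ is even, so that $b=a+1$, and let $2^l\leq a<2^{l+1}$. One of $a-k$ and $b-k$ is odd, and it is less than $2^{l+1}$. For that one there is no carry out of the last digit, so there are at most $l-1$ carries.

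The transpose sends a set $C$ to the sum of its $j$-subsets. Hence $\kappa_m$ times any $j$-subset is an integer combination of such sums with $|C|\in\{a,b\}$. Now apply the map $A\mapsto\mu_{A,\{1,\dots,j\}}$. By Lemma \ref{plucker} we get $\kappa_mE_j\in\gen{E_a,E_b}=\gen E$.
\end{proof}

For the third part, put $g_s:=\gcd\{t!\,(s-t)!\mid0\leq t\leq s\}$. For $0\leq k\leq a$ define
$$\gamma_k(i):=\frac{(i-k)!\,(N-i-k)!}{g_{N-2k}}\quad\text{if }k\leq i\leq N-k,$$
and $\gamma_k(i):=0$ otherwise. For each $k$, the integers $\gamma_k(i)$ have greatest common divisor $1$.

\begin{lemma}\label{lower}
Let $R$ be arbitrary, $I\subseteq\{0,\dots,N\}$ and $r\in R$. If $rJ\subseteq\gen{E_i\mid i\in I}$, then $r\in\sum_{i\in I}\gamma_k(i)R$ for every $0\leq k\leq a$.
\end{lemma}

\begin{proof}
We begin over $\Z$. Given a decomposition $\{1,\dots,n\}=A\sqcup B_1\sqcup\dots\sqcup B_k$, put $\zeta:=Y_AX_{B_1}\cdots X_{B_k}$. The ideal $\pi(\gen{E_i})$ is spanned by the elements $Y_PY_{P'}w$, where $w\in\Sym_n$ and $P,P'$ are disjoint sets of sizes $i$ and $N-i$.

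If some $B_l$ contains two points of $P$ or two points of $P'$, then $\zeta Y_PY_{P'}=0$. Otherwise the two Young subgroups involved meet in $\Sym_{A\cap P}\times\Sym_{A\cap P'}$. The product is then non-zero, and its non-zero coefficients are
\begin{equation}\label{coef}
\pm|A\cap P|!\;|A\cap P'|!,\qquad\text{where }|A\cap P|\geq i-k,\quad|A\cap P'|\geq N-i-k.
\end{equation}
They are divisible by $g_{N-2k}$. So we have a $\Z$-linear map
$$\theta:J_\Z\to\Z\Sym_n,\qquad\theta(x):=\zeta\,\pi(x)/g_{N-2k}.$$
By Theorem \ref{basis} it induces an $R$-linear map $\theta:J\to R\Sym_n$.

If $k\geq1$, we now take $|B_1|=\dots=|B_{k-1}|=2$ and $|B_k|=n-N+2$. When the product is non-zero, $B_k$ must contain all $n-N$ points outside $P\cup P'$, and each $B_l$ must meet both $P$ and $P'$. So equality holds in (\ref{coef}), as it does for $k=0$. Such sets $P,P'$ exist exactly when $k\leq i\leq N-k$.

Thus all coefficients of elements of $\theta(\gen{E_i})$ lie in $\gamma_k(i)R$, and $\gamma_k(i)$ itself occurs as a coefficient. The hypothesis gives $r\gamma_k(j)\in\sum_{i\in I}\gamma_k(i)R$ for all $j$, and the lemma follows.
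\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
One direction is Lemma \ref{upper}. Suppose that $rJ\subseteq\gen E$. Let $h=p^l$ be a prime power with $1<h\leq a$, and take $k=a-h$. If $m$ is odd, then $g_{2h}$ divides $(2h-1)!$. If $m$ is even, then $g_{2h+1}$ divides $2\,(2h-1)!$. Accordingly $\gamma_k(a)$ is an integer multiple of
$$\frac{h!\,h!}{(2h-1)!}=2h\Big/\binom{2h}h\qquad\text{or of}\qquad\frac{h!\,(h+1)!}{2\,(2h-1)!}=h(h+1)\Big/\binom{2h}h .$$
The exponent of $p$ in $\binom{2h}h$ is $0$ for odd $p$, and $1$ for $p=2$. So $p^l$ divides $\gamma_k(a)$, except that for $p=2$ and $m$ even we get $2^{l-1}$.

By Lemma \ref{lower}, $r$ is divisible in $R$ by every prime power dividing $\kappa_m$. Powers of different primes generate comaximal ideals, so $r\in\kappa_mR$.
\end{proof}

\begin{corollary}
Let $R$ be arbitrary. A simple $\bb_n(m)$-module is killed by $J$ if and only if it is killed by $E$. Every idempotent in $J$ lies in $\gen E$.
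\end{corollary}

\begin{proof}
Both assertions follow from $J^2\subseteq\gen E\subseteq J$.
\end{proof}

\begin{corollary}\label{size}
Let $R$ be a field of characteristic $p>0$. Fix $m$, and put $\delta_n:=\dim J/\gen E$. Then $\limsup\delta_n^{1/2n}\leq a-1$. If $p\leq a$ and one of $p,m$ is odd, then $\liminf\delta_n^{1/2n}\geq a-p+1$.
\end{corollary}

\begin{proof}
Let $\rho_d(r)$ be the number of elements of $\Sym_r$ with no decreasing subsequence of length $d+1$. Equivalently, these are the unions of $d$ increasing subsequences. By \cite{Re}, $\rho_d(r)^{1/2r}\to d$.

We saw in the proof of Theorem \ref{main}(1) that a minor outside $\gen E$ has $c<a$. By symmetry it has $c'<a$. So there are only polynomially many choices for $S$, $S'$ and the horizontal edges of $\beta$. For each choice, the vertical edges form a permutation. If this has a decreasing subsequence of length $a$, the relation $Y_T\mu\in\gen E$ rewrites it in terms of lexicographically smaller permutations. This gives the upper bound.

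For the lower bound take $k=a-p$. We showed above that $p\mid\gamma_k(a)$. By (\ref{coef}), the map $\theta$ kills $\gen E$ for every decomposition. Choose $i$ with $p\nmid\gamma_k(i)$. Consider the decompositions in which each $B_l$ has exactly one point in $\{1,\dots,i\}$ and exactly one in $\{i+1,\dots,N\}$.

Let $G$ be the symmetric group on the last $n-N$ points, and let $y\in RG$. The part of $\theta(E_iy)$ supported on $G$ is $\gamma_k(i)\zeta'y$, where $\zeta'$ is the analogue of $\zeta$ for those points. Suppose that $y\neq0$ is supported on unions of $k+1$ increasing subsequences. Take a longest $w$ in its support, and decompose the last $n-N$ points according to the subsequences of $w$. Then $w$ is the unique shortest element of its coset, so it has the same coefficient in $\zeta'y$ as in $y$. Hence $E_iy\notin\gen E$, and $\delta_n\geq\rho_{k+1}(n-N)$.
\end{proof}

For comparison, the $2n$-th root of the dimension of the image of $\varphi$ tends to $m$. The two bounds in Corollary \ref{size} agree for $p=2$ and odd $m\geq3$. We have not determined the exact rate for odd $p$.

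\section{Proof of Theorem \ref{count}}

In this section $R=K$ is a field of characteristic $p>0$, which we may assume algebraically closed. We first turn the problem into one about sets of integers, and then solve that problem.

Put $\Lambda(r):=\{-r,-r+2,\dots,r\}$. If $x=\sum_{j=0}^lx_jp^j$ is a base $p$ expansion with $x_l\neq0$, put
$$W(x):=\Bigl\{\sum_{j=0}^lw_jp^j\Bigm|w_l\in\Lambda(x_l-1),\ \ w_j\in\Lambda(p-1-x_j)\text{ for }j<l\Bigr\}.$$
This set is stable under negation, and its elements are congruent to $x-1$ modulo $2$.

Let $U=K^2$. We identify the standard basis of $U^{\otimes s}$ with the subsets of $\{1,\dots,s\}$, so that a $t$-subset has weight $s-2t$ for $SL_2(K)$. The Weyl module $\Delta(s)$ is the space of symmetric tensors in $U^{\otimes s}$. The second part of the next lemma is contained in the classical description of its submodules \cite{CC}.

\begin{lemma}\label{socle}
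Let $0\leq t\leq s$. Then $t!\,(s-t)!/g_s$ is prime to $p$ if and only if $s-2t\in W(s+1)$. In that case $s-2t$ is a weight of every non-zero submodule of $\Delta(s)$.
\end{lemma}

\begin{proof}
Let $t_j$ and $t'_j$ be the digits of $t$ and $s-t$, and put $n_j:=t_j+t'_j$. By Legendre's formula, the quotient is prime to $p$ exactly when $\sum n_j$ is maximal among all expressions $s=\sum n_jp^j$ with $0\leq n_j\leq2p-2$.

In a maximal expression, $n_j\leq p-2$ forces $n_{j+1}=0$, since otherwise we could replace $(n_j,n_{j+1})$ by $(n_j+p,n_{j+1}-1)$. Let $l$ be the first index with $n_l\leq p-2$. Then
$$s+1=\sum_{j<l}(n_j-p+1)p^j+(n_l+1)p^l$$
is the base $p$ expansion of $s+1$. So the maximal expression is unique. For this expression, $t'_j-t_j$ ranges over $\Lambda(2p-2-n_j)$ if $j<l$, and over $\Lambda(n_l)$ if $j=l$. This proves the first assertion.

Let $z_r\in\Delta(s)$ be the sum of all $r$-subsets. A non-zero submodule is $GL_2(K)$-stable and contains some $z_r$. The coefficient of $z_t$ in $gz_r$ is a polynomial in the entries of $g$, with coefficients $\binom t\alpha\binom{s-t}{r-\alpha}$. Since $n_j\geq p-1$ for $j<l$, we can write $r=\sum r_jp^j$ with $0\leq r_j\leq n_j$. Split $r_j=\alpha_j+\alpha'_j$ with $0\leq\alpha_j\leq t_j$ and $0\leq\alpha'_j\leq t'_j$. By Lucas' theorem, the coefficient with $\alpha=\sum\alpha_jp^j$ is non-zero. So the submodule contains $z_t$.
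\end{proof}

From now on put $X:=m+2=N+1$. Call a positive integer $x$ \emph{admissible} if $x\leq X$ and $x\equiv X\pmod2$.

\begin{theorem}\label{criterion}
Let $I\subseteq\{0,\dots,N\}$. The elements $E_i$ with $i\in I$ generate $J$ if and only if $\{N-2i\mid i\in I\}$ meets $W(x)$ for every admissible $x$.
\end{theorem}

\begin{proof}
For necessity write $x=N-2k+1$, and apply Lemma \ref{lower} with $r=1$ together with Lemma \ref{socle}.

Conversely, suppose that these elements do not generate $J$. There is a linear form $f$ on $\bb_n(m)$ which vanishes on their ideal but not on some $E_j$. Define a non-zero endomorphism $z$ of $U^{\otimes N}$ by
$$z(A'):=\sum_{|A|=|A'|}f(\mu_{A,A'})\,A .$$
It commutes with the diagonal matrices. It commutes with the interchange of the two basis vectors of $U$, because $\mu_{A,A'}=\mu_{\bar A,\bar A'}$. By Lemma \ref{plucker} it commutes with the maps $A\mapsto\sum_{t\geq|A|}\xi^{\,t-|A|}A^{(t)}$ for $\xi\in K$, which give the action of a root subgroup. So $z$ commutes with $GL_2(K)$.

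The image of $z$ is therefore a non-zero submodule, and it has no weight $N-2i$ with $i\in I$. A tensor product of Weyl modules has a filtration by Weyl modules \cite[II.4.21]{Ja}. For $U^{\otimes N}$ the factors are modules $\Delta(s)$ with $s+1$ admissible. A simple submodule of the image embeds in one of these. By Lemma \ref{socle}, the corresponding set $W(s+1)$ contains no $N-2i$ with $i\in I$.
\end{proof}

For $p=2$, let $Z(x)$ be the set of positions of the digit $0$ in $x$. Then $W(x)=\{\sum_{j\in Z(x)}\pm2^j\}$. The map $y\mapsto Z(y)$ is a bijection from the $2$-critical numbers to the finite sets of non-negative integers with no two consecutive elements.

\begin{lemma}\label{pack}
There are $\nu_p(m)$ admissible numbers $x$ whose sets $W(x)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
For $p=2$ take the admissible critical numbers. An integer has at most one expression $\sum\pm2^j$ with no two exponents consecutive, since its residue modulo $4$ determines the last digit.

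Let $p$ be odd, and let $y^*$ be the largest admissible critical number. For an admissible critical $y$, define $h(y)$ as follows. Put $h(y^*)=-1$. If $y$ has fewer digits than $y^*$, put $h(y)=\infty$. Otherwise let $h(y)$ be the highest position at which $y$ and $y^*$ differ.

Obtain $\hat y$ from $y$ by changing the non-leading digits below position $h(y)$: replace $1$ by $p-2$, and $2$ by $p-1$. Then $\hat y\leq y^*$, and $\hat y$ is admissible. In the sums $\sum w_jp^j$ which define $W(\hat y)$, we have $|w_j|\leq p-2$ for all $j$, and $|w_j|\leq1$ for $j<h(y)$. The parities of the $w_j$ determine the digits of $y$.

Suppose that $y\neq y'$, that $h(y)\geq h(y')$, and that $\sum w_jp^j=\sum w'_jp^j$ lies in both $W(\hat y)$ and $W(\hat y')$. For $j<h(y)$ we have $|w_j-w'_j|<p$, so $w_j=w'_j$ by induction on $j$. If $h(y)=\infty$, this gives $y=y'$, a contradiction. Otherwise $y$ and $y'$ agree below position $h(y)$, and both agree with $y^*$ above it. They then differ by one in a single digit. This is impossible because they have the same parity.
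\end{proof}

For a critical number $y\leq X$ with leading position $l$, define $\lambda(y)\in W(y)$ by $\lambda(1):=0$ and, for $y>1$,
$$\lambda(y):=p^l+\sum_{j<l,\ y_j=1}\varepsilon_jp^j\quad(p\text{ odd}),\qquad\lambda(y):=\sum_{j\in Z(y)}\varepsilon_j2^j\quad(p=2).$$
Here $\varepsilon_j=-1$ if $y$ and $X$ have the same number of digits and $j$ is the highest position at which they differ. In all other cases $\varepsilon_j=1$.

\begin{lemma}\label{cover}
For every admissible $x$ there is an admissible critical $y$ with $\lambda(y)\in W(x)$.
\end{lemma}

\begin{proof}
It is enough to find a critical $y\leq X$ with $\lambda(y)\in W(x)$, since this forces $y\equiv x\pmod2$. We write numbers as strings of digits, with exponents denoting repetition.
\medskip

{\it Case 1: $p$ is odd.} Suppose that the leading digit of $x$ is odd. Then $W(x)$ contains every sum $\sum\pm p^j$ taken over the non-leading positions with $x_j$ odd. One of these sums is $\lambda(y)$, where $y$ is either $1$ or a critical number shorter than $x$.

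Suppose that the leading digit is even. Let a bar denote the replacement of odd digits by $1$ and even digits by $2$. If $\bar x\leq X$, take $y=\bar x$. Otherwise $x\leq X<\bar x$. The first digit of $x$ which differs from that of $\bar x$ is then a $0$, and the preceding digits are common to $x$, $X$ and $\bar x$. So
$$x=\su\,2\,1^k\,0\,\sv$$
with $k\geq0$, where $\su\,2\,1^k$ is critical and is an initial string of $X$. Let $h$ be the length of $\sv$, and put
$$\sigma:=(p-2)(p^k+\dots+p)+(p-1)=p^{k+1}-(p^k+\dots+p+1).$$
The string $1^k0$ can contribute $-p^h\sigma$ to an element of $W(x)$.

If $\su$ is not empty, take $y=\su\,1^{k+2}\,\bar\sv<X$. The first displayed $1$ is where $y$ first differs from $X$, so $1^{k+2}$ contributes $-p^h\sigma$ to $\lambda(y)$. The displayed $2$ in $x$ can contribute $0$, and hence $\lambda(y)\in W(x)$.

If $\su$ is empty, take the shorter number $y=2\,1^k\,\bar\sv$. The string $2\,1^k$ contributes $p^h(p^{k+1}-\sigma)$ to $\lambda(y)$. The leading $2$ of $x$ can contribute $p^{h+k+1}$, and again $\lambda(y)\in W(x)$.
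\medskip

{\it Case 2: $p=2$.} Let a bar denote the replacement by $1$ of every $0$ which is immediately followed by a $0$. Since $2^{r}-2^{r-1}-\dots-1=1$, we have $W(\bar x)\subseteq W(x)$. The critical number with zero set $Z(\bar x)$ is obtained from $\bar x$ by deleting surplus leading ones. If it is at most $X$, take it for $y$.

Otherwise $\bar x$ is itself critical, and $x\leq X<\bar x$. Then $x$ contains $00$, and $X$ agrees with $x$ before the first occurrence of $00$. Write
$$x=\su\,(10)^k\,0^{L-1}\,\sv,\qquad k\geq1,\quad L\geq2,$$
where the first occurrence is the one displayed, $\su$ is empty or ends in $1$, and $\sv$ is empty or begins with $1$. Let $h$ be the length of $\sv$. The sum of $2^j$ over the positions of the displayed zeros is $2^h\sigma$, where
$$\sigma=2^{L+2k-2}-\tau,\qquad\tau:=1+\sum_{i=0}^{k-2}2^{L+2i}.$$

If $\su$ is not empty, take $y=\su\,(01)^k\,1^{L-2}\,0\,\bar\sv$. This number is critical, and it is less than $X$ because $X$ begins with $\su1$. Its displayed zeros contribute $2^h(\tau-2^{L+2k-2})=-2^h\sigma$ to $\lambda(y)$. So $\lambda(y)\in W(x)$.

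If $\su$ is empty, let $y$ be the critical number whose zeros are at the positions of the zeros of $\bar\sv$ and of the ones of $2^h\tau$. It is shorter than $x$, so all its signs $\varepsilon_j$ are positive. Give the highest displayed zero of $x$ the sign $+$, and the other displayed zeros the sign $-$. Their contribution is $2^h(2^{L+2k-2}-\sigma)=2^h\tau$. So $\lambda(y)\in W(x)$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
By Lemma \ref{interval}, any generating set of minors can be replaced by a generating set of elements $E_i$ which is no larger. By Theorem \ref{criterion} and Lemma \ref{pack}, it has at least $\nu_p(m)$ members. By Theorem \ref{criterion} and Lemma \ref{cover}, the elements
$$E_{(N-|\lambda(y)|)/2},\qquad y\text{ admissible and $p$-critical},$$
generate $J$.
\end{proof}

\begin{thebibliography}{BEG}

\bibitem[Bi]{Bi} T. Bier, Remarks on recent formulas of Wilson and Frankl, European J. Combin. 14 (1993), 1--8.

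\bibitem[BEG]{BEG} C. Bowman, J. Enyang and F. M. Goodman, The cellular second fundamental theorem of invariant theory for classical groups, arXiv:1610.09009.

\bibitem[Br]{Br} R. Brauer, On algebras which are connected with the semisimple continuous groups, Ann. of Math. 38 (1937), 857--872.

\bibitem[BV]{BV} W. Bruns and U. Vetter, Determinantal rings, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem[CC]{CC} R. Carter and E. Cline, The submodule structure of Weyl modules for groups of type $A_1$, in: Proceedings of the Conference on Finite Groups (Park City, 1975), Academic Press, 1976, 303--311.

\bibitem[Co]{Co} A. Conca, Gr\"obner bases of ideals of minors of a symmetric matrix, J. Algebra 166 (1994), 406--421.

\bibitem[DEP]{DEP} C. De Concini, D. Eisenbud and C. Procesi, Young diagrams and determinantal varieties, Invent. Math. 56 (1980), 129--165.

\bibitem[Do]{Do} S. Donkin, Double centralisers and annihilator ideals of Young permutation modules, arXiv:2006.02344.

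\bibitem[DH]{DH} S. Doty and J. Hu, Schur--Weyl duality for orthogonal groups, Proc. London Math. Soc. 98 (2009), 679--713.

\bibitem[DN]{DN} S. Doty and K. Nyman, Annihilators of permutation modules, arXiv:0711.3219.

\bibitem[Ga]{Ga} F. Gavarini, On the radical of Brauer algebras, Math. Z. 260 (2008), 673--697.

\bibitem[HX]{HX} J. Hu and Z. Xiao, On a theorem of Lehrer and Zhang, arXiv:1105.5287.

\bibitem[Ja]{Ja} J. C. Jantzen, Representations of algebraic groups, second edition, Amer. Math. Soc., 2003.

\bibitem[LZ1]{LZ} G. I. Lehrer and R. B. Zhang, The second fundamental theorem of invariant theory for the orthogonal group, Ann. of Math. 176 (2012), 2031--2054; arXiv:1102.3221.

\bibitem[LZ2]{LZ2} G. I. Lehrer and R. B. Zhang, The Brauer category and invariant theory, J. Eur. Math. Soc. 17 (2015), 2311--2351; arXiv:1207.5889.

\bibitem[Re]{Re} A. Regev, Asymptotic values for degrees associated with strips of Young diagrams, Adv. Math. 41 (1981), 115--136.

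\bibitem[Wi]{Wi} R. M. Wilson, A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets, European J. Combin. 11 (1990), 609--615.

\end{thebibliography}

\end{document}
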